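\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\red}{/\!\!/}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}
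\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Fmod}{F\text{-}\mathrm{mod}_{\cA}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Rind}{Rind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Flat quantum moment maps]{Quantum character varieties and flat quantum moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Zvi, Brochier and Jordan described quantum character varieties of closed and marked surfaces by quantum Hamiltonian reduction. We prove that this reduction is exact in genus at least two: for every semisimple group the quantum moment map is faithfully flat over $\ZZ[q^{\pm1/D}]$, hence at every value of $q$ and in every characteristic. The bound on the genus is optimal.

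For simply connected groups we also prove that the reduction preserves good filtrations. For markings with a good filtration, the formula of Ben-Zvi, Brochier and Jordan therefore computes the whole derived endomorphism algebra, and gives a flat deformation which commutes with every specialization of $q$, roots of unity included.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g$, let $S^\circ$ be the complement of a disc, and let $G$ be a semisimple group. The monodromy of a $G$-local system around the boundary of $S^\circ$ is given by the map
\[
c:G^{2g}\to G,\qquad (a_1,b_1,\dots,a_g,b_g)\mapsto [a_1,b_1]\cdots[a_g,b_g],
\]
and the character varieties of $S$ with a marked point are the quotients $c^{-1}(C)\red G$, for $C\subset G$ stable under conjugation. When $g\geq2$ the map $c$ is flat \cite{Li,LS}. This is why character stacks in higher genus carry no derived structure.

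The main theorem of Ben-Zvi, Brochier and Jordan \cite[Theorem 1.2]{BBJ2} quantizes this construction. For $\cA=\Rep_qG$, the map $c$ becomes the \emph{quantum moment map} $\mu:F\to A_g$, from the reflection equation algebra to the moduli algebra of $S^\circ$ (there denoted $\mathfrak F_\cA$ and $A_{S^\circ}$). A point $x\in S$ is marked by a braided module category $\cM$. Each $M\in\cM$ gives an object $i_{x*}M$ of the factorization homology $\int_{(S,x)}(\cA,\cM)$, and the theorem states that
\begin{equation}\label{eq:BBJ}
\End(i_{x*}M)\cong A_g\red\underline{\End}(M),\qquad\text{where}\quad A_g\red N:=(A_g\ot_FN)^{G_q}.
\end{equation}
This formula applies a right exact functor and then a left exact one. It leaves open whether their higher derived functors vanish, and whether the outcome is a flat deformation of the classical character variety.

We settle these questions in genus $g\geq2$, with no restriction on $q$ or on the characteristic:
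\begin{itemize}[leftmargin=14pt]
\item The quantum moment map is faithfully flat (Theorem \ref{thm:flat}).
\item The functor $i_{x*}$ is exact and faithful, and \eqref{eq:BBJ} extends to all $\Ext$ groups. The higher ones vanish for markings with a good filtration, and in particular for all markings when $q$ is not a root of unity (Theorem \ref{thm:marked}).
\item For markings with a good filtration, the reduction agrees with its derived version, is flat over the ground ring, and commutes with base change (Theorem \ref{thm:good}).
\end{itemize}

\subsection{The quantum moment map}
Unless otherwise stated, $G$ is nontrivial, split, semisimple and simply connected. Let $R=\ZZ[q^{\pm1/D}]$, where $D$ clears the denominators of the invariant form on the weight lattice. For a commutative $R$-algebra $\K$, let $\cA=\Rep_qG$ be the category of integrable modules over Lusztig's quantum group with coefficients in $\K$. The algebras $F$ and $A_g$ in $\cA$ are recalled in Section \ref{sec:review}.

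\begin{theorem}\label{thm:flat}\leavevmode
\begin{enumerate}
\item If $g\geq2$, then for every $\K$ the map $\mu:F\to A_g$ makes $A_g$ a faithfully flat left and right $F$-module.
\item If $g\leq1$, then $\mu$ is not flat over $R$, nor over any field in which $q$ is a root of unity.
\end{enumerate}
\end{theorem}

\subsection{Marked surfaces}
At a root of unity, taking invariants is not exact. The following condition controls this.

\begin{definition}
An object $N\in\cA$ is \emph{good} if it is flat over $\K$ and $\rH^i(G_q,\nabla(\lambda)\ot N\ot E)=0$ for all $i>0$, all dual Weyl modules $\nabla(\lambda)$ and all $\K$-modules $E$.
\end{definition}

Every object with a good filtration, that is, an exhaustive ascending filtration by dual Weyl modules, is good. If $\K$ is a field and $q$ is not a root of unity, every object is good.

\begin{theorem}\label{thm:marked}
Let $\K$ be a field, let $g\geq2$, and let $\cM$ be a braided module category with an $\cA$-progenerator $M$.
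\begin{enumerate}
\item The functor $i_{x*}:\cM\to\int_{(S,x)}(\cA,\cM)$ is exact and faithful.
\item For all $M'\in\cM$ and $n\geq0$, we have a natural isomorphism
\[
\Ext^n(i_{x*}M,i_{x*}M')\cong \rH^n\big(G_q,\,A_g\ot_F\underline{\Hom}(M,M')\big).
\]
\item If $\underline{\Hom}(M,M')$ is good, these groups vanish for $n>0$.
\end{enumerate}
\end{theorem}

The case $n=0$, $M'=M$ is \eqref{eq:BBJ}. Several marked points can be treated as one, by enclosing them in a disc.

\subsection{Flat quantization of character varieties}
The next theorem applies to the algebras $N=\underline{\End}(M)$, and to families of them.

\begin{theorem}\label{thm:good}
Let $\K$ be Noetherian, let $g\geq2$, and let $N$ be an $F$-module in $\cA$ which is good.
\begin{enumerate}
\item The object $A_g\ot_FN$ is good.
\item The invariant part of the bar complex is exact:
\[
\cdots\to(A_g\ot F\ot F\ot N)^{G_q}\to(A_g\ot F\ot N)^{G_q}\to(A_g\ot N)^{G_q}\to A_g\red N\to0.
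\]
\item The reduction $A_g\red N$ is flat over $\K$, and commutes with every base change $\K\to\K'$.
\end{enumerate}
\end{theorem}

The unmarked surface corresponds to $N=\K$, with $F$ acting by its counit. In this case the group need not be simply connected.

\begin{corollary}\label{cor:closed}
Let $G$ be any split semisimple group, and let $g\geq2$. Then $\mu$ is faithfully flat. The algebra $A_g\red R$ is flat over $R$, and $(A_g\red R)\ot_R\K\cong A_g\red\K$ for every $\K$. In particular, if $q^{1/D}=1$ in $\K$, its specialization is the ring of invariant functions on the $\K$-scheme $\Hom(\pi_1S,G)$.
\end{corollary}

For $q$ generic, or a complex number which is not a root of unity, Bai \cite{Bai} identifies the derived skein algebra of $S$ with the invariants of the derived tensor product $A_g\ot^{\mathbb L}_F\K$. By the corollary, it is concentrated in degree zero when $G$ is semisimple and $g\geq2$.

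\begin{remark}
We prove flatness, and not freeness, over $F$ and over $R$. We do not treat the torus when $q$ is not a root of unity.
\end{remark}

\subsection{Earlier work and method of proof}
For a formal parameter $q=e^\hbar$, flatness of a classical moment map can be used to deform its reduction; see \cite{Jo} for multiplicative quiver varieties. That method gives no information at a prescribed algebraic value of $q$. At suitable complex roots of unity, Ganev, Jordan and Safronov \cite{GJS} related $\mu$ to $c$ through the quantum Frobenius, and proved that the reduction is Azumaya over the good locus of the character variety; see also \cite{BFR2}. Exactness of the reduction over the smooth free-orbit locus is established in \cite{Div}. Theorem \ref{thm:flat} includes the singular locus, and to our knowledge it is new even for $\K=\mathbb C$.

The proof reduces to finite fields, where $q$ is automatically a root of unity. There $F$ is finite over the coordinate ring $Z$ of a semisimple group, and $A_g$ is flat over $Z$ by the classical theorem. The use of $Z$ follows \cite{GJS}. Since we need all orders and all characteristics, we construct it from transparent objects, in the spirit of \cite{Ne}.

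To pass from $Z$ to $F$, and to control the invariants, we show that the counit of $F$ is built in finitely many steps from free modules in $\cA$ (Theorem \ref{thm:smooth}). For $q=1$ this statement, and the idea of deducing good filtrations from it, are due to Fargues and Scholze \cite[\S VIII.5]{FS}. For $SL_2$, an explicit resolution was found by Bichon \cite{Bi}. Our proof adapts to quantum groups the construction by Samokhin and van der Kallen \cite{SK} of exceptional collections on flag varieties.

\section{Quantum groups and moduli algebras}\label{sec:review}

In this section we collect the standard facts we use, and prove a generic freeness lemma.

\subsection{Quantum groups}
Let $P\supset Q$ be the weight and root lattices, $P^+$ the dominant weights, $\Phi^\pm$ the positive and negative roots, and $W$ the Weyl group. We write $\alpha_i,\omega_i,s_i$ for the simple roots, fundamental weights and simple reflections, $\leq$ for the dominance order, and $\hgt\lambda=\langle\lambda,2\rho^\vee\rangle$. The invariant form has $(\alpha,\alpha)=2$ on short roots, and $|\lambda|^2=(\lambda,\lambda)$.

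Let $O$ be the quantized coordinate Hopf algebra of $G$ over $\K$ \cite{Lu2}. It is free over $\K$, its antipode $\sS$ is invertible, and $\cA$ is its category of right comodules. We use Sweedler notation. The groups $\rH^i(G_q,N)$ are the cohomology of the cobar complex $N\ot O^{\ot\bullet}$. The following facts come from the theory of canonical bases \cite[Chapters 23--29, 32]{Lu1}, \cite{Lu2,Pa}.

\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} The category $\cA$ is braided, and its finite free objects form a ribbon category. On vectors $v,w$ of weights $\lambda,\nu$, the braiding is
\[
\sigma(v\ot w)=q^{(\lambda,\nu)}w\ot v+\textstyle\sum w'\ot v',
\]
where $v',w'$ have weights $\lambda+\beta,\nu-\beta$ with $\beta>0$. The twist acts on a module of highest weight $\lambda$ by $q^{(\lambda,\lambda+2\rho)}$.
\item\label{Q2} The algebra $O$ has the Peter--Weyl filtration by sub-bicomodules, with
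\[
\gr O=\textstyle\bigoplus_{\lambda\in P^+}\nabla(-w_0\lambda)\ot\nabla(\lambda),
\]
the summand $\lambda$ having degree $\hgt\lambda$. Its product is given by the Cartan products $\nabla(\lambda)\ot\nabla(\nu)\to\nabla(\lambda+\nu)$. These are surjective, and span the corresponding $\Hom$ modules.
\item\label{Q3} A tensor product of dual Weyl modules has a good filtration, and dual Weyl modules are good.
\end{enumerate}

Suppose now that $\K$ is a field. The simple objects $L(\lambda)$ are indexed by $P^+$, and $\cA$ is semisimple if $q$ is not a root of unity. Let $O\to O_B$ be the quotient corresponding to the negative Borel subgroup. We call its comodules $B$-modules; the simple ones are the characters $\K_\lambda$. We use two further facts, for which see \cite{DP} and \cite{APW,An,RH} respectively.

\begin{enumerate}[label=(Q\arabic*),start=4]
\item\label{Q4} The algebra $O_B$ is graded by its adjoint weights, which are $\geq0$, and its degree zero part is the group algebra $\K[P]$. By the PBW theorem it is an iterated Ore extension of $\K[P]$, hence a Noetherian domain of finite global dimension. Since $\bigoplus\nabla(\lambda)$ embeds in the analogous algebra for the opposite Borel subgroup, $\gr O$ is also a domain.
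\item\label{Q5} Let $\Rind$ and $\Rind_i$ be derived induction from $B$ to $G$ and to the $i$-th minimal parabolic subgroup. They satisfy the tensor identity on both sides, and $\Rind\K=\K$. If $\langle\lambda,\alpha_i^\vee\rangle\geq0$, then $\Rind_i\K_\lambda$ lies in degree zero, has the weights $\lambda,\lambda-\alpha_i,\dots,s_i\lambda$ once each, and maps onto $\K_\lambda$. Otherwise it lies in degree one and has the weights $\lambda+\alpha_i,\dots,s_i\lambda-\alpha_i$ once each. It is zero when $\langle\lambda,\alpha_i^\vee\rangle=-1$.
\end{enumerate}

\subsection{Moduli algebras}
We recall the following from \cite{BBJ1,BBJ2}; see also \cite{BFR1,GJS}.

\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Regard $O$ as an object of $\cA\bt\cA$, and call the two actions its legs. Composing its product with the braiding of the first legs gives an algebra $O'$ in $\cA\bt\cA$. Then $F=O'$ and $A_g=O'^{\ot2g}$, with the diagonal action, and with the legs placed in a row as prescribed by a handle decomposition. To multiply two elements, one braids the $a$-th leg of the first past the $b$-th leg of the second for all $a>b$, with crossings of one sign, and applies the product of $O'$ or $O'^{\ot2g}$. The algebra $A_g$ contains $2g$ copies of $F$, whose ordered product $F^{\ot2g}\to A_g$ is bijective.
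\item\label{M2} The algebra $F$ is a Hopf algebra in $\cA$. We have $A_g=A_1\ot A_{g-1}$, and the moment maps satisfy $\mu_g=(\mu_1\ot\mu_{g-1})\circ\Delta$.
\item\label{M3} All these maps are given by ribbon tangles. They are therefore defined over $R$, and compatible with base change and with ribbon functors. For the symmetric category $\Rep G'$ of an algebraic group, $\mu$ is $c^*:\cO(G')\to\cO(G'^{2g})$.
\end{enumerate}

We write $\Fmod$ for the category of left $F$-modules in $\cA$; over a field this is $\int_{Ann}\cA$. A module is \emph{free} if it is $F\ot V$, for some $V\in\cA$, with $F$ acting on the first factor. The coproduct gives a diagonal action on the tensor product of two modules. For every module $N$, the map
\begin{equation}\label{eq:untwist}
F\ot N\to F\ot N,\qquad f\ot n\mapsto f_1\ot f_2n,
\end{equation}
is an isomorphism from the free module to the diagonal one, with inverse $f\ot n\mapsto f_1\ot\sS(f_2)n$.

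\subsection{Generic freeness}
Filtrations like the ones below appear in \cite[I.8]{BG} and \cite{BFR1}.

\begin{lemma}\label{lem:generic}
Let $\K$ be a Noetherian domain, and let $A$ be $F$ or $A_g$.
\begin{enumerate}
\item The algebra $A$ is finitely generated and Noetherian, and every finitely generated $A$-module becomes free over $\K[1/b]$ for some nonzero $b\in\K$.
\item If $\K$ is a field, $O$ and $F$ are domains of Gelfand--Kirillov dimension at most $\dim G$.
\end{enumerate}
\end{lemma}

\begin{proof}
To an element of total Peter--Weyl degree $p$, whose legs have weights $\lambda_1,\lambda_2,\dots$, assign the degree $Cp\pm\sum_a a\hgt\lambda_a$. For a large integer $C$ this is nonnegative. By \ref{Q1} and \ref{M1}, for one choice of sign all nondiagonal terms of the braidings in the product lower the degree. We obtain an algebra filtration, for which $\gr A$ is a tensor power of $\gr O'$ twisted by a bicharacter.

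A Cartan product composed with a braiding is a unit multiple of a Cartan product. Hence $\gr O'$ is a bicharacter twist of $\gr O$. Such twists preserve domains graded by a lattice, so (2) follows from \ref{Q4} and Weyl's dimension formula.

By \ref{Q2}, $\gr A$ is generated by weight bases of the summands $\lambda=\omega_i$ in each tensor factor. Generators from different factors commute up to units. Let $h$ denote the height of the total weight. The same observation on Cartan products shows that generators $x,y$ from one factor satisfy
\[
xy=u\,yx+\textstyle\sum y'x',\qquad u\in\K^\times,\quad h(x')-h(x)=h(y)-h(y')>0.
\]
Give the generator $x$ the degree $C'-h(x)^2$, with $C'$ large. If $h(x)\geq h(y)$, each $y'x'$ has smaller degree than $xy$. Thus $\gr\gr A$ is a quotient of a skew polynomial ring in finitely many variables which commute up to units.

Statement (1) lifts from an associated graded algebra, so it suffices to prove it for such a ring. The ring is Noetherian, and it is enough to consider its quotient by a one-sided ideal. By Dickson's lemma the leading monomials of the ideal are the multiples of finitely many. After inverting the corresponding leading coefficients, the remaining monomials form a basis of the quotient.
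\end{proof}

\section{Finite resolutions in the annulus category}\label{sec:resolutions}

Throughout this section $\K$ is a field. Let $F^+$ be the kernel of the counit of $F$.

\begin{theorem}\label{thm:smooth}
There is an integer $n$ such that every $N\in\Fmod$ is a direct summand, in the derived category of $\Fmod$, of a complex of free modules
\[
F\ot\big((F^+)^{\ot(n-1)}\ot N\big)\to\cdots\to F\ot(F^+\ot N)\to F\ot N
\]
in degrees $1-n,\dots,0$. In particular, $N$ has projective dimension less than $n$ over $F$.
\end{theorem}

The antipode and the braiding identify left and right modules in $\cA$, and match the free ones. So the bound on projective dimension holds for right modules too.

\subsection{Exceptional objects for the Borel subgroup}
Let $\cD$ be the bounded derived category of finite-dimensional $B$-modules. In this subsection $V$ ranges over the finite-dimensional objects of $\cA$, and $\langle\cdots\rangle$ denotes the triangulated subcategory generated by a family of objects. Put
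\[
[X,Y]=\RHom_B(X,Y\ot O),
\]
where $O$ has the right regular coaction. This is a filtered colimit of complexes $\RHom_B(X,Y\ot V)$.

\begin{proposition}\label{prop:exceptional}
There are objects $X_1,\dots,X_m\in\cD$ such that $[X_a,X_a]=\K$, $[X_a,X_b]=0$ for $a<b$, and the objects $X_a\ot V$ generate $\cD$.
\end{proposition}

For $q=1$ this is a theorem of Samokhin and van der Kallen \cite{SK}. We follow their plan, arranging the proof so that it needs only \ref{Q5}.

\begin{proof}
The weights of $X\in\cD$ are those of its cohomology, and $X_\lambda$ is the graded $\lambda$-weight space of the cohomology. Let $\cD_{\leq r}$ and $\cD_{<r}$ consist of the objects whose weights have length $\leq r$ and $<r$. Write $\nu\prec\lambda$ if $|\nu|<|\lambda|$, or if $|\nu|=|\lambda|$ and $\nu<\lambda$. This order is well-founded.

Say that $X$ has \emph{leading weight} $\lambda$ if $X_\lambda=\K$, in degree zero, and all other weights of $X$ are $\prec\lambda$. Then $X$ is joined to $\K_\lambda$ by a zigzag of maps whose cones have weights $\prec\lambda$. By induction, a choice of one object with each leading weight generates $\cD$. Likewise, one object with each leading weight $\prec\lambda$ generates all $\K_\nu$ with $\nu\prec\lambda$.

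Let $\sD_i:\cD\to\cD$ be $\Rind_i$ followed by restriction. It has a left adjoint $\sD_i'$, obtained by conjugating it with duality. Both functors commute with $-\ot V$, and by \ref{Q5} both preserve $\cD_{\leq r}$ and $\cD_{<r}$. Let $\pi_i\lambda$ be the element of $\{\lambda,s_i\lambda\}$ which pairs nonnegatively with $\alpha_i^\vee$. For $Y\in\cD_{\leq|\lambda|}$ there is a natural isomorphism
\begin{equation}\label{eq:extremal}
(\sD_iY)_\lambda\cong Y_{\pi_i\lambda}.
\end{equation}
If $\lambda=\pi_i\lambda$ it is given by the counit $\sD_iY\to Y$, as one checks on characters using \ref{Q5}. The other case follows, since the braid group operator identifies the weight spaces $\lambda$ and $s_i\lambda$ of a module for the parabolic subgroup.

We also use that $B$ lowers weights. Thus $\RHom_B(\K_\lambda,\K_\nu)$ is $\K$ for $\nu=\lambda$, and vanishes unless $\nu\leq\lambda$.

\smallskip\noindent\emph{Step 1: the functor $Y\mapsto Y_\lambda$ on $\cD_{\leq|\lambda|}$ is corepresented by an object $E_\lambda$ with leading weight $\lambda$, and $\sD_i'E_\lambda\cong E_{\pi_i\lambda}$.}

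If $\lambda$ is antidominant, then $\nu<\lambda$ implies $|\nu|>|\lambda|$, so we may take $E_\lambda=\K_\lambda$. If $E_\lambda$ exists, then $\sD_i'E_\lambda$ corepresents the weight $\pi_i\lambda$, by \eqref{eq:extremal}. This constructs all $E_\lambda$. The dual of \eqref{eq:extremal} gives $(\sD_i'E_\lambda)_{s_i\lambda}\cong(E_\lambda)_\lambda$ when $\langle\lambda,\alpha_i^\vee\rangle\leq0$, so $(E_\lambda)_\lambda=\K$ for all $\lambda$. Finally, the weight spaces $\leq\lambda$ form a subcomplex of any complex representing $E_\lambda$. By the universal property the identity of $E_\lambda$ factors through it, so all weights of $E_\lambda$ are $\leq\lambda$.

\smallskip\noindent\emph{Step 2: for each $\nu$ there is an object $I_\nu$ with leading weight $\nu$, whose other weights are shorter than $\nu$, and which is right orthogonal to $\cD_{<|\nu|}$.}

If $\nu$ is dominant, take $I_\nu=\K_\nu$. Given $I_\nu$ with $\langle\nu,\alpha_i^\vee\rangle>0$, complete the counit to a triangle
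\begin{equation}\label{eq:triangle}
I_{s_i\nu}\to\sD_iI_\nu\to I_\nu.
\end{equation}
The first term has the required weights by \eqref{eq:extremal}, and the required orthogonality because $\sD_i'$ preserves $\cD_{<|\nu|}$. For any objects with these properties, $\RHom_B(E_\lambda,I_\nu)=0$ when $\lambda\neq\nu$. This follows from orthogonality if $|\lambda|<|\nu|$, and from Step 1 otherwise.

\smallskip\noindent\emph{Step 3: stability under tensor products.}

For $w\in W$ put
\[
\Sigma_w=\{\lambda:\langle\lambda,\beta^\vee\rangle\geq0\text{ for all }\beta\in\Phi^+\cap w\Phi^+\}.
\]
Suppose $s_iw<w$, so that $-\alpha_i\in w\Phi^+$. We claim that $\pi_i\Sigma_w=\Sigma_{s_iw}$. Since $\Sigma_{s_iw}=\{\lambda\in s_i\Sigma_w:\langle\lambda,\alpha_i^\vee\rangle\geq0\}$, we need only show that $s_i\lambda\in\Sigma_w$ when $\lambda\in\Sigma_w$ and $\langle\lambda,\alpha_i^\vee\rangle>0$. Let $\beta\in\Phi^+\cap w\Phi^+$. If $\langle\alpha_i,\beta^\vee\rangle\leq0$, then $\langle s_i\lambda,\beta^\vee\rangle\geq\langle\lambda,\beta^\vee\rangle\geq0$. Otherwise $s_i\beta\in\Phi^+\cap w\Phi^+$, so $\langle s_i\lambda,\beta^\vee\rangle=\langle\lambda,s_i\beta^\vee\rangle\geq0$. This proves the claim.

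Now $\Sigma_{w_0}=P$, and $\sD_i'$ commutes with $-\ot V$. By descending induction on $w$, the category $\langle E_\lambda:\lambda\in\Sigma_w\rangle$ is therefore stable under $-\ot V$. In particular,
\begin{equation}\label{eq:vanishing}
[E_\lambda,I_\nu]=0\qquad\text{if }\lambda\in\Sigma_w\text{ and }\nu\notin\Sigma_w.
\end{equation}

\smallskip\noindent\emph{Step 4: the objects $X_a$.}

Put $J(w)=\{j:w\alpha_j<0\}$ and $\theta_w=\sum_{j\in J(w)}\omega_j$, and let $e_w=w\theta_w$ be the Steinberg weight. The set $C_w=w(\theta_w+P^+)$ consists of those $\lambda$ for which
\[
\{\beta\in\Phi^+:\langle\lambda,\beta^\vee\rangle<0\}=\Phi^+\cap w\Phi^-.
\]
The sets $C_w$ partition $P$, and $e_w$ is the unique shortest element of $C_w$. Moreover $\Sigma_w$ is the union of those $C_v$ with $\ell(w)=\ell(v)+\ell(v^{-1}w)$.

List $W$ as $w_1,\dots,w_m$ by nondecreasing length, and put $\cE_a=\langle E_\lambda:\lambda\in C_{w_1}\cup\dots\cup C_{w_a}\rangle$. The $I_\nu$ indexed by the remaining weights lie in $\cE_a^\perp$, and together with $\cE_a$ they generate $\cD$. Hence the categories $\cC_a=\cE_a\cap\cE_{a-1}^\perp$ form a semiorthogonal decomposition of $\cD$, with no maps from $\cC_a$ to $\cC_b$ for $a<b$. By Step 3 they are stable under $-\ot V$, so the projections $p_a:\cD\to\cC_a$ commute with $-\ot V$.

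Write $w=w_a$ and $e=e_w$, and define $X_a=p_a(\K_e)$. Then $[X_a,X_b]=0$ for $a<b$. For each $\lambda\notin C_w$, the functor $p_a$ kills an object with leading weight $\lambda$, namely $E_\lambda$ or $I_\lambda$.

For $\lambda=w(\theta_w+\nu)\in C_w$, the module $\K_e\ot\nabla(\nu)$ has leading weight $\lambda$. Indeed, if $\xi$ is a weight of $\nabla(\nu)$, then $|\theta_w+\xi|\leq|\theta_w+\nu|$. Equality forces $\nu-\xi$ to be a sum of roots $\alpha_j$ with $j\notin J(w)$, and then $w\xi\leq w\nu$. By induction on $\prec$, every $p_a(\K_\lambda)$ lies in $\langle X_a\ot V\rangle$. Hence the objects $X_a\ot V$ generate $\cD$.

\smallskip\noindent\emph{Step 5: $[X_a,X_a]=\K$.}

No weight $\prec e$ lies in $C_w$, so $p_a$ kills all $\K_\nu$ with $\nu\prec e$. Thus $p_aE_e\cong X_a\cong p_aI_e$. As $E_e\in\cE_a$ and $I_e\in\cE_{a-1}^\perp$, it follows that $[X_a,X_a]\cong[E_e,I_e]$, for any choice of $I_e$.

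Suppose $\langle e,\alpha_i^\vee\rangle>0$. Then the root $w^{-1}\alpha_i$ is positive. It is not simple, since $w\alpha_j=\alpha_i$ would give $j\notin J(w)$ and $\langle e,\alpha_i^\vee\rangle=0$. It follows that $J(s_iw)=J(w)$, so $e'=s_ie$ is the Steinberg weight of $s_iw$. It also follows that $e\notin\Sigma_{s_iw}$, because $\ell(s_iw)=\ell(w)+1$ while $w^{-1}s_iw$ is not a simple reflection. By \eqref{eq:triangle} and \eqref{eq:vanishing},
\[
[E_e,I_e]=[\sD_i'E_{e'},I_e]\cong[E_{e'},\sD_iI_e]\cong[E_{e'},I_{e'}].
\]
We may therefore assume that $e$ is antidominant. Then $e=w_0\theta_w$, so each $\langle e,\alpha_i^\vee\rangle$ is $0$ or $-1$, and $E_e=\K_e$.

We claim that we may also take $I_e=\K_e$. We must show that $\RHom_B(E_\lambda,\K_e)=0$ for $|\lambda|<|e|$. Each $\sD_i\K_e$ is $\K_e$ or $0$, so by Step 1 we may assume $\lambda$ antidominant. The complex is then $\RHom_B(\K,\K_{e-\lambda})$, where $e-\lambda\neq0$ and $\langle e-\lambda,\alpha_i^\vee\rangle\geq-1$ for all $i$. If one of these pairings is $-1$, the complex vanishes by \ref{Q5}. Otherwise $e-\lambda$ is dominant, hence not $\leq0$, and again the complex vanishes. This proves the claim. Finally $[\K_e,\K_e]=\RHom_B(\K,O)=\K$, since $\Rind O=O$.
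\end{proof}

\subsection{Yetter--Drinfeld modules}
A Yetter--Drinfeld module is a right module and right comodule in which the coaction sends $yh$ to $y_0h_2\ot\sS(h_1)y_1h_3$. We use three such categories,
\[
\cY_G^G\longrightarrow\cY_G^B\longleftarrow\cY_B^B,
\]
where the subscript says which of $O,O_B$ acts, the superscript says which coacts, and the arrows are the exact restriction functors.

For a right comodule $X$ and a bicomodule $K$, let $X\bt K$ be $X\ot K$ with the coaction
\[
x\ot k\mapsto x_0\ot k_0\ot\sS(k_{-1})x_1k_1.
\]
In each of the three categories, forgetting the action has an exact left adjoint, $X\mapsto X\bt O$ or $X\mapsto X\bt O_B$. We call its values, on objects or on bounded below complexes, \emph{free}. We call an object of $D^+$ \emph{finitely built} if it lies in the triangulated subcategory generated by the free ones.

Both $\Fmod$ and $\cY^G_G$ are equivalent to the Drinfeld center of $\cA$, compatibly with the forgetful functors to $\cA$ \cite{Ma,BV}. The resulting equivalence matches the free objects, and matches the trivial modules $\K$.

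\begin{proof}[Proof of Theorem \ref{thm:smooth}]
\emph{Step 1: $\K$ is finitely built in $\cY_B^B$.}

By \ref{Q4}, we can resolve $\K$ by objects $X\bt O_B$ with $X$ finite-dimensional, and some syzygy $Y$ is finitely generated and projective over $O_B$. The weights make $Y$ a graded $O_B$-module. Finitely generated projective $\K[P]$-modules are free, by the Quillen--Suslin--Swan theorem, so $Y$ has a homogeneous basis by the graded Nakayama lemma. A basis vector of minimal weight $\lambda$ spans a $B$-submodule, and so generates a subobject $\K_\lambda\bt O_B$. The quotient has a homogeneous basis with one element fewer. By induction $Y$ is finitely built, and hence so is $\K$.

\smallskip\noindent\emph{Step 2: $\K$ is finitely built in $\cY_G^B$.}

Let $\cK$ be the category of right $O$-modules in $O_B$-bicomodules. For a bounded below complex $U$ of left $O_B$-comodules, put $\sL_aU=U\ot X_a\ot O\in D^+(\cK)$. An injective object of $\cK$ is injective as a bicomodule. Hence $\sL_a$ has the right adjoint $\sR_a=\RHom_B(X_a,-)$, computed for the right coaction.

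We have $\sR_a\sL_bU=U\ot[X_a,X_b]$, which vanishes for $a<b$. The unit $U\to\sR_a\sL_aU$ is given by the class of the inclusion $X_a\to X_a\ot O$. This class is nonzero in $[X_a,X_a]=\K$, so the unit is an isomorphism.

Put $K_0=O_B\in\cK$, and let $K_a$ be the cone of $\sL_a\sR_aK_{a-1}\to K_{a-1}$. Then $\sR_aK_b=0$ for $a\leq b$, so $\RHom_B(X_a,K_m)=0$ for all $a$. For finite-dimensional $V\in\cA$ we have $V\ot O\cong O^{\oplus\dim V}$ as right Hopf modules. Since $K_m$ is a complex of $O$-modules, it follows that
\[
\RHom_B(X_a\ot V,K_m)\cong\RHom_B(X_a,K_m)^{\oplus\dim V}=0.
\]
By Proposition \ref{prop:exceptional}, $\RHom_B(\K_\lambda,K_m)=0$ for all $\lambda$. The lowest nonzero cohomology of $K_m$ would contain some $\K_\lambda$, so $K_m=0$.

Thus $O_B$ is an iterated extension of objects $\sL_aU$. For a $B$-module $X$, apply the exact functor $X\bt-:\cK\to\cY^B_G$. It sends $\sL_aU$ to the free object $(U\ot X\ot X_a)\bt O$, where $U$ is made a right comodule by $\sS$. So $X\bt O_B$ is finitely built in $\cY_G^B$, and by Step 1 so is $\K$.

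\smallskip\noindent\emph{Step 3: $\K$ is finitely built in $\cY_G^G$.}

Restriction $\cY^G_G\to\cY^B_G$ commutes with the free functors, and the forgetful functors preserve injectives. So the derived right adjoint of restriction is $\Rind$ on underlying comodules, and we use the same name for it. By \ref{Q5}, it sends the restriction of any $Y\in D^+(\cY^G_G)$ back to $Y$.

It remains to see that it sends free objects to free objects. Let $X'$ be the cone of $\Rind X\to X$, so that $\Rind X'=0$. By \ref{Q2}, $X'\bt O$ has an exhaustive filtration whose quotients are sums of complexes $V'\ot X'\ot V$, with $V,V'\in\cA$. The tensor identity gives $\Rind(X'\bt O)=0$. Hence $\Rind(X\bt O)\cong(\Rind X)\bt O$.

\smallskip\noindent\emph{Step 4: the truncated bar complex.}

We return to $\Fmod$. With the diagonal actions we have exact sequences
\[
0\to(F^+)^{\ot(j+1)}\to F\ot(F^+)^{\ot j}\to(F^+)^{\ot j}\to0,
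\]
which split in $\cA$. By adjunction, their connecting maps vanish when precomposed with any map from a free complex. By induction on the number of cones, a long enough composite of connecting maps vanishes when precomposed with any map from a given finitely built object (this is the ghost lemma). Applied to the identity of $\K$, this shows that $\K\to(F^+)^{\ot n}[n]$ is zero for some $n$.

The fibre of this map is the complex $F\ot(F^+)^{\ot(n-1)}\to\cdots\to F$, which therefore has $\K$ as a direct summand. Now tensor with $N$ and use \eqref{eq:untwist}.
\end{proof}

\section{Flatness of the quantum moment map}\label{sec:flatness}

We give the arguments for $A_g$ as a right $F$-module; those for the other side are their mirror images. We first note that flatness can be tested inside $\cA$.

\begin{lemma}\label{lem:intrinsic}
Let $\K$ be a field. A right $F$-module $X$ in $\cA$ is flat over $F$ if and only if $X\ot_F-$ is exact on $\Fmod$.
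\end{lemma}

\begin{proof}
For any left $F$-module $N$, the space $N\ot O$ lies in $\Fmod$, with the coaction on $O$ and the action $f(n\ot h)=f_0n\ot f_1h$. The map $x\ot n\ot h\mapsto x_0\ot n\ot x_1h$ is a natural isomorphism $X\ot_F(N\ot O)\cong(X\ot_FN)\ot O$, whose inverse is given by the antipode. The lemma follows.
\end{proof}

\subsection{Transparent objects at a root of unity}\label{sec:transparent}
In this subsection $\K$ is an algebraically closed field and $q$ is a root of unity. Choose a bicharacter $\kappa$ on $P$ with $\kappa(\alpha_i,\alpha_j)=q^{(\alpha_i,\alpha_j)}$ for $i<j$, and $\kappa(\alpha_i,\alpha_j)=1$ for $i\geq j$.

To remove some signs, we twist the tensor structure of the forgetful functor on $\cA$ by $\kappa$. This does not change $\cA$ or the algebras in it. It replaces $O$, and the underlying rings of $F$ and $A_g$, by bicharacter twists, for which we keep the same names. Lemma \ref{lem:generic}(2) still holds. So does Lemma \ref{lem:intrinsic}, and therefore flatness of a module in $\cA$ is unaffected by the twist.

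\begin{proposition}\label{prop:frobenius}
There is a nontrivial connected semisimple group $G'$ such that $Z=\cO(G')$ is a Hopf subalgebra of $F$, with the following properties.
\begin{enumerate}
\item The braiding of $Z$ with any object whose weights lie in $Q$ is the flip. The algebra $Z$ is central in $F$, the algebra $Z^{\ot2g}$ is central in $A_g$, and $\mu$ restricts to $c^*:Z\to Z^{\ot2g}$.
\item The algebras $F$ and $A_g$ are finitely generated projective modules over $Z$ and $Z^{\ot2g}$, respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Transparent objects.} Choose $l\geq1$ with $lP\subset Q$ and $q^{l/D}=1$, and let $L=L(l\omega_i)$. For finite-dimensional $V\in\cA$, the endomorphism $\sigma_{V,L}\sigma_{L,V}-1$ corresponds to a morphism $L^*\ot L\to V\ot V^*$. The source is generated by $\xi\ot v$, where $v$ is a highest weight vector and $\xi$ is the dual lowest weight vector. By \ref{Q1}, the double braiding fixes $v\ot w$ modulo terms killed by $\xi$. So the morphism vanishes, which says that $L$ is transparent.

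Let $\cT\subset\cA$ be the full subcategory generated by the $L(l\omega_i)$ under tensor products, finite sums and subquotients. It is closed under duals. Its objects are transparent, have trivial twist, and have weights in $Q$.

For $T\in\cT$ we have $\sigma_{T,V}=\sigma_{V,T}^{-1}$. The nondiagonal terms on the left raise the weight in $T$, and those on the right lower it, so there are none. Moreover $q^{2(\lambda,\nu)}=1$ for each weight $\lambda$ of $T$ and each $\nu\in P$. Writing $\lambda=\sum n_i\alpha_i$, we get $q^{n_i(\alpha_i,\alpha_i)}=1$ and $q^{n_i(\alpha_i,\alpha_j)}=\pm1$. Hence
\[
\kappa(\lambda,\nu)/\kappa(\nu,\lambda)=q^{(\lambda,\nu)}=\pm1\qquad\text{for }\nu\in Q.
\]
After the twist, $\sigma_{T,V}$ is therefore the flip whenever $V$ has weights in $Q$.

\smallskip\noindent\emph{The group $G'$.} By Tannaka duality $\cT=\Rep G'$, where $Z=\cO(G')\subset O$ is spanned by the matrix coefficients of $\cT$. This algebra is a finitely generated domain, so $G'$ is smooth and connected. It has a faithful semisimple representation and no nontrivial character, so it is semisimple.

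The weights of $\cT$ generate a lattice $P'$ of finite index in $P$, and define a torus in $G'$. The representation ring of $G'$ embeds in $\ZZ[P']^W$, since simple objects have distinct highest weights. Comparing transcendence degrees, the torus is maximal. If $W'$ is its Weyl group, then $\ZZ[P']^{W'}\subset\ZZ[P']^W$, so $W\subset W'$ by Galois theory. Counting reflections gives $d:=\dim G'\geq\dim G$.

\smallskip\noindent\emph{Proof of (1).} Apply \ref{M3} to $\cT\subset\cA$. It gives the inclusions $Z\subset F$ and $Z^{\ot2g}\subset A_g$, and the restriction of $\mu$. The tangles for the product and for the braided opposite product differ by crossing changes between the two factors. These have no effect when one factor is labelled by $\cT$. Since $F$ and $A_g$ have weights in $Q$, centrality follows.

\smallskip\noindent\emph{Proof of (2).} The product of $F$, on $(V^*\ot V)\ot(T^*\ot T)$, is that of $O$ preceded by $\sigma_{V^*\ot V,T^*}$. This is the flip for $V$ indecomposable and $T\in\cT$. Hence $F=O$ as right $Z$-modules.

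Give $Z\subset O$ the regular coaction, and call a right $Z$-module in $\cA$ a Hopf module. For a Hopf module $N$ we have an isomorphism
\[
N\ot_{Z,\Delta}(Z\ot O)\to N\ot O,\qquad n\ot z\ot h\mapsto n_0z\ot n_1h,
\]
with inverse $n\ot h\mapsto n_0\ot1\ot\sS(n_1)h$. Specializing at $x\in G'(\K)$ gives $N\ot_{Z,t_x}O\cong N(x)\ot O$, where $t_x$ is translation by $x$ and $N(x)$ is the fibre. Suppose $N$ is finitely generated, and extend scalars to the skew field of fractions of $O$, which exists by Lemma \ref{lem:generic}(2). We find that $\dim N(x)$ is the generic rank of $N$, for every $x$. So $N$ is projective. Every Hopf module is a union of finitely generated ones, and is therefore flat. In particular $F$ is flat over $Z$.

Let $Z^+$ be the ideal of the identity, and put $\bar F=F/FZ^+$. By flatness, the associated graded of $F$ for the $Z^+$-adic filtration is $\bar F\ot\K[z_1,\dots,z_d]$. If the finitely generated algebra $\bar F$ were infinite-dimensional, it would have at least linear growth, and $F$ would have Gelfand--Kirillov dimension at least $d+1$. This contradicts Lemma \ref{lem:generic}(2), so $\dim\bar F<\infty$.

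A finitely generated Hopf submodule of $O$ has flat quotient, so its rank is at most $\dim\bar F$. A proper inclusion of two of them raises the rank. Hence $O$, and with it $F$, is finitely generated over $Z$. Finally $A_g\cong F^{\ot2g}$ as a $Z^{\ot2g}$-module, by (1) and \ref{M1}.
\end{proof}

\begin{proposition}\label{prop:criterion}
A right $F$-module $X$ in $\cA$ which is flat over $Z$ is flat over $F$.
\end{proposition}

\begin{proof}
The quotient $\bar F$ is a finite-dimensional Hopf algebra in $\cA$. Its left integrals form an invertible object \cite{Ly,Ta}, and the only invertible object of $\cA$ is $\K$. So we have an embedding $\K\to\bar F$ in $\Fmod$. Tensoring with any $N\in\Fmod$ gives an exact sequence
\[
0\to N\to\bar F\ot N\to N'\to0
\]
in $\Fmod$, for the diagonal actions.

By Proposition \ref{prop:frobenius}(1), the map \eqref{eq:untwist} sends the elements $fz\ot n-f\ot zn$ into $FZ^+\ot N$, and its inverse sends $FZ^+\ot N$ into their span. Hence $\bar F\ot N\cong F\ot_ZN$. As $F$ and $X$ are flat over $Z$,
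\[
\Tor_i^F(X,\bar F\ot N)\cong\Tor_i^Z(X,N)=0\qquad(i>0).
\]
Therefore $\Tor^F_i(X,N)\cong\Tor^F_{i+1}(X,N')$ for $i>0$. Repeating this with $N'$ in place of $N$ raises the degree indefinitely. The bound in Theorem \ref{thm:smooth} is independent of the module, so $\Tor_1^F(X,N)=0$. We conclude by Lemma \ref{lem:intrinsic}.
\end{proof}

\subsection{Finite fields}
The classical input is the following known fact. We recall its proof from \cite{LS}.

\begin{lemma}\label{lem:classical}
Let $G'$ be a connected semisimple group over $\overline{\mathbb F}_p$, and let $g\geq2$. Then $c:G'^{2g}\to G'$ is flat.
\end{lemma}

\begin{proof}
Source and target are smooth, so it suffices to show that all fibres have dimension at most $(2g-1)\dim G'$. For this we may assume $G'$ simple and simply connected. Let $\Gamma=G'(\mathbb F_{p^r})$. By Frobenius' formula, a fibre of $\Gamma^{2g}\to\Gamma$ has at most $|\Gamma|^{2g-1}\sum_\chi\chi(1)^{2-2g}$ elements, where $\chi$ runs over the irreducible characters of $\Gamma$. For finite quasisimple groups and fixed $s>1$, the sum $\sum_\chi\chi(1)^{-s}$ tends to $1$ as $|\Gamma|\to\infty$ \cite[Theorem 1.1]{LS}. The Lang--Weil estimate now gives the bound.
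\end{proof}

\begin{proposition}\label{prop:finite}
Theorem \ref{thm:flat}(1) holds when $\K$ is a finite field.
\end{proposition}

\begin{proof}
We may replace $\K$ by its algebraic closure and use Section \ref{sec:transparent}. It is enough to show that $\mu$ is injective and that $A_g/\mu(F)$ is flat over $F$. By Proposition \ref{prop:criterion}, we need only flatness over $Z$. Note that $A_g$ is flat over $Z$, by Proposition \ref{prop:frobenius} and Lemma \ref{lem:classical}. We will show that the map of fibres $F(x)\to A_g(x)$ is injective for every $x\in G'(\K)$.

Let $h\geq1$. The map $c:G'^{2h}\to G'$ is dominant \cite{Bo}, so $\mu_h$ is injective on $Z$. Every nonzero ideal of the domain $F$ meets $Z$, so $\mu_h$ is injective. The $Z$-module $A_h$ is generically free, being finite over $Z^{\ot2h}$, and $F$ is finite projective. Hence $F(x)\to A_h(x)$ is injective for $x$ in a dense open set $U_h$.

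Any $x$ can be written $x_1x_2$, with $x_1\in U_1$ and $x_2\in U_{g-1}$. The bijection $f\ot f'\mapsto ff'_1\ot f'_2$ of $F\ot F$ induces an isomorphism $F(x_1)\ot F(x)\cong F(x_1)\ot F(x_2)$. So both maps in
\[
F(x)\xrightarrow{\ \Delta\ }F(x_1)\ot F(x_2)\longrightarrow A_1(x_1)\ot A_{g-1}(x_2)
\]
are injective. By \ref{M2} their composite factors through $F(x)\to A_g(x)$, which is therefore injective.

By Lazard's theorem, $A_g$ is a filtered colimit of finite free $Z$-modules $Y_j$, and we may assume that $\mu$ factors compatibly through them. Each map $F\to Y_j$ is injective on all fibres, so it is split injective. Hence $A_g/\mu(F)$ is a filtered colimit of projective $Z$-modules, and is flat.
\end{proof}

\subsection{Arbitrary coefficients}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
(1) Faithful flatness is preserved by base change, so let $\K=R$. We use the following consequence of Lemma \ref{lem:generic}.
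\begin{enumerate}[label=($*$)]
\item Let $Y\neq0$ be a finitely generated module over $F$ or $A_g$, killed by a prime $\mathfrak p\subset R$. If every $b\in R\setminus\mathfrak p$ acts bijectively on $Y$, then $R/\mathfrak p$ is a finite field.
\end{enumerate}
Indeed, $Y$ is both free and divisible over some $(R/\mathfrak p)[1/b]$. So this finitely generated ring is a field, and hence is finite.

For a finitely generated left $F$-module $N$, put $T_i(N)=\Tor_i^F(A_g,N)$. This is a finitely generated $A_g$-module. Suppose that $T_i(N)\neq0$ for some $N$ and some $i>0$. Choose such an $N$ whose annihilator $\mathfrak p$ in $R$ is as large as possible. Considering $bN$ and $N/bN$ shows that $\mathfrak p$ is prime. The $R/\mathfrak p$-torsion submodule of $N$ has a larger annihilator, so we may assume that it is zero.

For $b\notin\mathfrak p$, maximality gives $T_j(N/bN)=0$ for all $j>0$. So $b$ acts bijectively on $T_i(N)$, and $R/\mathfrak p$ is a finite field by ($*$). As $F$ and $A_g$ are free over $R$, we may compute $T_i(N)$ after reducing both modulo $\mathfrak p$. It then vanishes by Proposition \ref{prop:finite}. This contradiction proves flatness.

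By Schur's lemma and ($*$), a simple $F$-module $N$ is defined over a finite field $R/\mathfrak p$. So $A_g\ot_FN\neq0$ by Proposition \ref{prop:finite}, and $A_g$ is faithfully flat.

(2) By base change it suffices to treat the setting of Section \ref{sec:transparent}. If $A_g$ were flat over $F$, it would be flat over $Z$. It is faithfully flat over $Z^{\ot2g}$, so $c:G'^{2g}\to G'$ would be flat. For $g=0$ this map is the inclusion of a point. For $g=1$, its fibre over the identity contains all conjugates of pairs from a maximal torus, so has dimension at least $\dim G'+\operatorname{rank}G'$. In neither case is it flat.
\end{proof}

\section{Reduction for closed and marked surfaces}\label{sec:closed}

We now combine Theorems \ref{thm:flat} and \ref{thm:smooth}. Throughout, $g\geq2$.

\subsection{Good filtrations and base change}
If $N$ is good, the functor $E\mapsto(N\ot E)^{G_q}$ on $\K$-modules is exact and commutes with direct sums. Hence
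\begin{equation}\label{eq:basechange}
N^{G_q}\text{ is flat over }\K,\qquad\text{and}\qquad(N\ot E)^{G_q}=N^{G_q}\ot E.
\end{equation}
Goodness passes to direct summands and is preserved by base change. By \ref{Q3} it is also preserved by tensoring with an object which has a good filtration. By \ref{Q2} and \ref{Q3}, $F$ and $A_g$ are such objects.

\begin{proof}[Proof of Theorem \ref{thm:good}]
Put $X=A_g\ot_FN$ and $V=\nabla(\lambda)$. Join the invariants of the bar complex to the cobar complex of $V\ot X$:
\begin{equation}\label{eq:long}
\cdots\to(V\ot A_g\ot F\ot N)^{G_q}\to(V\ot A_g\ot N)^{G_q}\to V\ot X\to V\ot X\ot O\to\cdots.
\end{equation}
Call this complex $C$. We will show that $C\ot E$ is exact for every $\K$-module $E$.

Suppose first that $\K$ is a field. Apply the exact functor $A_g\ot_F-$ to Theorem \ref{thm:smooth}. It shows that $V\ot X$ is a direct summand, in the derived category of $\cA$, of a bounded complex with terms $V\ot A_g\ot(F^+)^{\ot j}\ot N$ in degrees $-j\leq0$. These terms are good, so the hypercohomology of the complex vanishes in positive degrees. Hence $X$ is good, and the right half of \eqref{eq:long} resolves $(V\ot X)^{G_q}$.

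The bar resolution of $N$ splits in $\cA$, so its syzygies $N_j$ are good. By flatness, it remains exact after applying $A_g\ot_F-$, with syzygies $A_g\ot_FN_j$. These are good by what we have just proved, so applying $(V\ot-)^{G_q}$ preserves exactness. Thus $C$ is exact.

Now let $\K$ be Noetherian. Then $X$ is flat over $\K$, since $X\ot E=A_g\ot_F(N\ot E)$. By \eqref{eq:basechange}, $C$ is a complex of flat modules whose formation commutes with base change. So it is exact over every residue field of $\K$.

If $C\ot E$ failed to be exact for some $E$, it would fail for some $E=\K/\mathfrak p$ with $\mathfrak p$ prime. Choose $\mathfrak p$ maximal with this property, and let $\K(\mathfrak p)$ be its residue field. The cokernel $E'$ of $\K/\mathfrak p\to\K(\mathfrak p)$ is a union of iterated extensions of modules $\K/\mathfrak p'$ with $\mathfrak p'\supsetneq\mathfrak p$. Hence $C\ot E'$ is exact. So is $C\ot\K(\mathfrak p)$, and therefore so is $C\ot\K/\mathfrak p$, a contradiction.

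Exactness of $C\ot E$ gives (1), and for $V=E=\K$ it gives (2). Part (3) is \eqref{eq:basechange} for $X$.
\end{proof}

\subsection{Marked points}

\begin{proof}[Proof of Theorem \ref{thm:marked}]
Put $A_M=\underline{\End}(M)$. By \cite[Theorems 1.1 and 1.2]{BBJ2}, the functor $\underline{\Hom}(M,-)$ identifies $\cM$ with the category of $A_M$-modules in $\cA$, or equivalently in the monoidal category $(\Fmod,\ot_F)$. By the same theorems, $\int_{(S,x)}(\cA,\cM)$ is the category of $(A_g,A_M)$-bimodules in $(\Fmod,\ot_F)$. Under these equivalences $i_{x*}=A_g\ot_F-$, and its right adjoint is the exact functor which forgets the action of $A_g$.

Part (1) now follows from Theorem \ref{thm:flat}. An adjunction between exact functors extends to $\Ext$ groups. Applying this twice, with $N=\underline{\Hom}(M,M')$, we obtain
\[
\Ext^n(i_{x*}M,i_{x*}M')\cong\Ext^n_\cM(A_M,A_g\ot_FN)\cong\Ext^n_\cA(\K,A_g\ot_FN).
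\]
This is (2), and (3) follows from Theorem \ref{thm:good}(1).
\end{proof}

\subsection{Closed surfaces and arbitrary semisimple groups}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
Let $\Lambda$ be the character lattice of the group, so that $Q\subset\Lambda\subset P$. In this proof $F$ and $A_g$ denote the algebras for its simply connected cover, over $R$. They are graded by $P/\Lambda$ and $(P/\Lambda)^{2g}$, according to the weights of the modules whose matrix coefficients are taken. The algebras for the given group are the degree zero parts $F_0$ and $A_{g,0}$.

Each component $F_\gamma$ is a subcoalgebra containing an element of counit $1$. The antipode axiom therefore gives $1\in F_\gamma F_{-\gamma}$. Hence $F_\gamma$ is an invertible $F_0$-bimodule, and $F$ is faithfully flat over $F_0$. Write $1=\sum a_jb_j$ with $a_j\in F_\gamma$ and $b_j\in F_{-\gamma}$. In $F_\gamma\ot_{F_0}R$ we then have $f\ot1=\epsilon(f)\sum a_j\ot\epsilon(b_j)$, so the counit $\epsilon$ identifies this module with $R$. Thus $N=F\ot_{F_0}R$ is a finite sum of trivial objects of $\cA$, and is good.

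The boundary of $S^\circ$ runs over each handle once in each direction, so $\mu(F)\subset A_{g,0}$. Therefore $A_{g,0}$ is an $F$-bimodule summand of $A_g$ which contains $\mu(F)$. By Theorem \ref{thm:flat} it is faithfully flat over $F$, and so over $F_0$. Finally,
\[
A_{g,0}\ot_{F_0}R=A_{g,0}\ot_FN
\]
is a direct summand of $A_g\ot_FN$, which is good by Theorem \ref{thm:good}. The remaining assertions follow from \eqref{eq:basechange} and \ref{M3}.
\end{proof}

\end{document}
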